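\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf A Short Proof of the Unique Continuation Property\\ for Stochastic Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liao and L\"u proved that a wave equation with non-degenerate multiplicative noise has the unique continuation property from the future side of a hypersurface that satisfies a convexity condition. Their theorem covers characteristic hypersurfaces. We give a short, self-contained proof, which also shows that the convexity condition is unnecessary. The proof uses two multipliers, an explicit quadratic weight and one observation: by subtracting a conditional expectation, a Carleman bound for the diffusion term can be multiplied by any increasing function of time. The global theorem of Liao and L\"u follows without a further estimate.
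\end{abstract}

\section{Introduction}

An equation has the unique continuation property (UCP) across a hypersurface if its solutions cannot vanish on one side without also vanishing slightly beyond it. Travelling waves show that the wave equation lacks this property across characteristic hyperplanes. Liao and L\"u \cite{LL} discovered that It\^o noise restores it. The purpose of this paper is to prove their theorem by a simpler argument.

We begin with the setting. Let $W$ be a standard real Brownian motion on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, and let $\dbF=\{\mathcal F_t\}_{t\ge0}$ be its augmented filtration. A subscript $\dbF$ on a function space indicates adapted processes. Given $T>0$ and a domain $G\subset\R^n$, we study
\begin{equation}\label{eq}
du_t-\Delta u\,dt=(a_1u_t+\bm a_2\cdot\nabla u+a_3u)\,dt+(b_1u_t+b_2u)\,dW(t)
\quad\text{in }(0,T)\times G,
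\end{equation}
where $a_1,a_3,b_1,b_2$ and the components of $\bm a_2$ belong to $L^\infty_\dbF(0,T;L^\infty(G))$.

\begin{definition}\label{def-sol}
A solution of \eqref{eq} is a process $u$ such that, for every open $G'\Subset G$,
\[
u\in L^2_\dbF\big(\Omega;C([0,T];H^1(G'))\big)\cap L^2_\dbF\big(\Omega;C^1([0,T];L^2(G'))\big)
\]
and the time-integrated form of \eqref{eq} holds in $H^{-1}(G')$.
\end{definition}

Let $Q_0\subset(0,T)\times G$ be a neighborhood of a point $(t_0,x_0)$, and let $\rho\in C^2(\R^{1+n})$ satisfy $\rho(t_0,x_0)=0$. For $|b_1|$ bounded away from zero, we prove two statements.

\smallskip
1. {\bf Local unique continuation} (Theorem \ref{th-local}). If $\rho_t(t_0,x_0)>0$ and $u$ vanishes where $\rho>0$, then $u$ vanishes near $(t_0,x_0)$. This is the main theorem of \cite{LL}, without its hypothesis on the Hessian of $\rho$.

\smallskip
2. {\bf Global unique continuation} (Theorem \ref{th-global}). If $u$ and $u_t$ vanish on an open subset of $G$ at some time, then they vanish there at all earlier times. This contains the theorem of \cite{LL} on continuation from a cone.

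\smallskip
The use of weighted $L^2$ estimates to prove the UCP goes back to Carleman. For deterministic equations it leads to H\"ormander's pseudo-convexity condition; see \cite{H,Le}. Our computation follows the classical pattern of this theory, in which the conjugated equation is tested against its antisymmetric part. That quadratic weights make such computations exact is familiar from the work of Tr\`eves \cite{Tr}.

For stochastic wave equations, the method was introduced by Zhang \cite{Z} through a general pointwise identity, and a local UCP was obtained by L\"u and Yin \cite{LY}. L\"u and Zhang \cite{LZ} used the fact that, when the weight increases in time, the It\^o correction controls the diffusion term. Liao and L\"u \cite{LL} saw that this correction also controls $u_t$ when $b_1$ is non-degenerate. We use both ideas. The proof in \cite{LL}, the only earlier one we know, inserts a three-parameter weight built from $e^{\gamma\rho}$ into Zhang's identity. It then expands the coefficients and tunes the parameters so that the It\^o correction dominates the negative terms. Characteristic hypersurfaces require an additional geometric argument there, and the global theorem requires a second Carleman estimate.

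We avoid this balancing. Adding $Mt^2$ to the weight, with $M$ large, removes the negative terms for any hypersurface. Ordinarily this is of no use, because it bends the level sets of the weight the wrong way. However, we only need to bound the diffusion term by the drift. Applying such a bound to $w-\E(w\,|\,\mathcal F_s)$ restricts it to $\{t>s\}$ with no boundary term, and an average over $s$ then takes $Mt^2$ out of the weight again. Isolating a stochastic integral by a conditional expectation is standard for backward stochastic equations \cite{PP}, and conditional expectations are used in \cite{LW} to turn pathwise controls into adapted ones. Their use to change a Carleman weight appears to be new.

Section \ref{sec-main} states the results. Section \ref{sec-Car} proves the Carleman estimate, and Section \ref{sec-local} deduces the local theorem from it. Section \ref{sec-global} treats the global results. We use no result from the papers cited above in the proofs.

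\section{The main results}\label{sec-main}

\begin{theorem}\label{th-local}
Let $u$ be a solution of \eqref{eq}. Suppose that
\begin{enumerate}
\item $\rho_t(t_0,x_0)>0$;
\item $|b_1|\ge c_1$ a.e.\ in $Q_0\times\Omega$, where $c_1>0$ is a constant.
\end{enumerate}
If $u\equiv0$ in $Q_0\cap\{\rho>0\}$, then $u\equiv0$ in some neighborhood $Q_1$ of $(t_0,x_0)$.
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{LL} has the same conclusion under two further hypotheses. One is that $b_1,b_2\in W^{1,\infty}_\dbF(0,T;L^\infty(G))$. The other is that, for some function $\varrho$,
\[
\begin{pmatrix}\rho_{tt}-\varrho&-\nabla\rho_t^\top\\ -\nabla\rho_t&\varrho I+\nabla^2\rho\end{pmatrix}\ge0
\quad\text{at }(t_0,x_0).
\]
Relaxing this condition is proposed as a problem in \cite[Remark 2.1]{LL}. Theorem \ref{th-local} also contains the characteristic case \cite[Corollary 2.1]{LL}, where $\rho_t^2=|\nabla\rho|^2$ on $\{\rho=0\}$. We do not revisit \cite[Theorems 2.2 and 2.3]{LL}, which assume strict convexity in place of non-degenerate noise.
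\end{remark}

\begin{remark}
The sign of $\rho_t$ matters. Let $h$ be a smooth function on $\R$ with support $[-1,0]$, and solve $du_t-u_{xx}\,dt=u_t\,dW$ with initial data $(h,-h')$. By finite speed of propagation, $u$ vanishes where $\rho=x-t$ is positive. Since $\E u=h(x-t)$, it does not vanish near any point of $\{\rho=0\}$.
\end{remark}

Since Theorem \ref{th-local} applies to arbitrarily narrow paraboloids, it has the following global form.

\begin{theorem}\label{th-global}
Let $U\subset G$ be open, let $t_1\in(0,T]$, and suppose that $|b_1|\ge c_1>0$ a.e.\ in $(0,t_1)\times U\times\Omega$. If a solution $u$ of \eqref{eq} satisfies $u(t_1)=u_t(t_1)=0$ in $U$ almost surely, then $u\equiv0$ in $[0,t_1]\times U$.
\end{theorem}

In particular, we recover \cite[Theorem 2.4]{LL} for equation \eqref{eq}.

\begin{corollary}\label{cor}
Let $G=\R^n$ and $|b_1|\ge c_1>0$ a.e., and let $u$ solve \eqref{eq} for every $T>0$. If $u$ vanishes in $\{t\ge0,\ |x-y_0|^2\le\alpha(t-s_0)^2\}$ for some $\alpha>0$, $s_0\in\R$ and $y_0\in\R^n$, then $u\equiv0$ in $[0,\infty)\times\R^n$.
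\end{corollary}

\section{Carleman estimate for stochastic wave equations}\label{sec-Car}

In Sections \ref{sec-Car} and \ref{sec-local} we move $(t_0,x_0)$ to the origin, and relabel the time index of $W$ and $\dbF$ accordingly. Given $k\in\R^n$ and $K\ge1$, put
\[
g(x)=k\cdot x+K|x|^2,\qquad L=|k|+1,\qquad M=2KL^2 .
\]
We use the weight functions
\begin{equation}\label{weights}
\phi(t,x)=3t-g(x),\qquad \psi(t,x)=2t+Mt^2-g(x)
\end{equation}
on $Q=\{|t|<r,\ |x|<r\}$, where $0<r\le1/(2M)$ and $[-r,r]$ lies in the time interval. In $Q$,
\begin{equation}\label{slopes}
1\le\psi_t\le\phi_t,\qquad |\nabla g|\le L .
\end{equation}
We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and the inner product of $L^2(\Omega\times Q)$.

Let $\mathcal X=C([-r,r];H^1(\R^n))\cap C^1([-r,r];L^2(\R^n))$. A triple of adapted processes $w\in L^2(\Omega;\mathcal X)$ and $F,Z\in L^2(\Omega\times Q)$ is called \emph{admissible} if all three vanish outside a deterministic compact subset of $Q$ and, in the sense of Definition \ref{def-sol},
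\begin{equation}\label{eq-w}
dw_t-\Delta w\,dt=F\,dt+Z\,dW(t).
\end{equation}

\begin{lemma}\label{lem}
Let $(w,F,Z)$ be admissible, let $\lambda>0$, and let $\ell$ be $\lambda\phi$ or $\lambda\psi$. Put $\theta=e^\ell$, $v=\theta w$ and
\[
E_0=\|v_t\|^2+\|\ell_tv\|^2,\qquad E_1=\|\nabla v\|^2+\|v\nabla\ell\|^2 .
\]
Then
\begin{gather}
E_1\le2L^2E_0+\frac1{4\lambda^2}\|\theta F\|^2,\label{first}\\
\lambda\|\theta Z\|^2+2\ell_{tt}E_0-4K\lambda E_1\le\frac14\|\theta F\|^2 .\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Mollification in $x$ preserves admissibility and approximates $w,w_t,\nabla w,F,Z$ in $L^2(\Omega\times Q)$. So we may assume that the triple is smooth in $x$. Note that $\ell_{tt}$ is constant, $\nabla\ell_t=0$ and $\nabla^2\ell=-2K\lambda I$. Substituting $w=e^{-\ell}v$ in \eqref{eq-w} gives
\begin{equation}\label{eq-v}
dv_t-\Delta v\,dt+qv\,dt=(\cA v+\theta F)\,dt+\theta Z\,dW(t),
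\end{equation}
where
\[
q=\ell_t^2-|\nabla\ell|^2,\qquad \cA=2\ell_t\partial_t+\cB,\qquad \cB=-2\nabla\ell\cdot\nabla+\ell_{tt}-\Delta\ell .
\]
Every $C^1$ function $h$ satisfies
\begin{equation}\label{skew}
h\,\cA h=(\ell_th^2)_t-\nabla\cdot(h^2\nabla\ell).
\end{equation}
Hence $\ip{\cA h}{h}=0$ for $h=v$ and for $h=v_{x_j}$.

We multiply \eqref{eq-v} by $v$ and then by $-\cA v$, integrate over $Q$ and take expectations. There are no boundary terms. Both multipliers belong to $L^2_\dbF(\Omega;C([-r,r];L^2(\R^n)))$, so the stochastic integrals have mean zero by the Burkholder--Davis--Gundy inequality.

\smallskip
\emph{The multiplier $v$.} Since $d(vv_t)=v\,dv_t+v_t^2\,dt$, we get $-\|v_t\|^2+\|\nabla v\|^2+\ip{qv}{v}=\ip{v}{\theta F}$, that is,
\[
E_1=\|v_t\|^2-\|\ell_tv\|^2+2\|v\nabla\ell\|^2+\ip{v}{\theta F}.
\]
By \eqref{slopes}, we have $|\nabla\ell|\le L\ell_t$ and $\ip{v}{\theta F}\le\|\ell_tv\|^2+\|\theta F\|^2/(4\lambda^2)$. This proves \eqref{first}.

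\smallskip
\emph{The multiplier $-\cA v$.} The operator $\cB$ does not depend on $t$, so It\^o's formula gives
\[
d\big(\ell_tv_t^2+v_t\,\cB v\big)=\cA v\,dv_t+\big(\ell_{tt}v_t^2+v_t\,\cB v_t+\ell_t\theta^2Z^2\big)\,dt .
\]
An integration by parts in $x$ shows that $\ip{v_t}{\cB v_t}=\ell_{tt}\|v_t\|^2$. Therefore
\begin{equation}\label{t1}
-\E\int_Q\cA v\,dv_t\,dx=2\ell_{tt}\|v_t\|^2+\|\sqrt{\ell_t}\,\theta Z\|^2 .
\end{equation}
Next, $(\cA v)_{x_j}=\cA v_{x_j}+4K\lambda v_{x_j}$, and so
\begin{equation}\label{t2}
\ip{\cA v}{\Delta v}=-4K\lambda\|\nabla v\|^2 .
\end{equation}
Finally, $q_t=2\ell_t\ell_{tt}$ and $\nabla q=4K\lambda\nabla\ell$, so \eqref{skew} yields
\begin{equation}\label{t3}
-\ip{\cA v}{qv}=\ip{(\ell_tq_t-\nabla\ell\cdot\nabla q)v}{v}=2\ell_{tt}\|\ell_tv\|^2-4K\lambda\|v\nabla\ell\|^2 .
\end{equation}
By \eqref{eq-v}, the sum of \eqref{t1}--\eqref{t3} equals $-\|\cA v\|^2-\ip{\cA v}{\theta F}$, which is at most $\frac14\|\theta F\|^2$. As $\ell_t\ge\lambda$, this proves \eqref{second}.
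\end{proof}

We now derive the Carleman estimate. Only the weight $\phi$ appears in it.

\begin{theorem}\label{th-Car}
For every admissible triple $(w,F,Z)$ and every $\lambda\ge2K$,
\begin{gather}
\lambda\|e^{\lambda\phi}Z\|^2\le\|e^{\lambda\phi}F\|^2,\label{Car-Z}\\
\lambda\|e^{\lambda\phi}w\|+\|e^{\lambda\phi}\nabla w\|\le3L\|e^{\lambda\phi}w_t\|+\lambda^{-1}\|e^{\lambda\phi}F\| .\label{Car-w}
\end{gather}
\end{theorem}

\begin{proof}
{\bf Step 1.} Take $\ell=\lambda\psi$ in Lemma \ref{lem}, so that $2\ell_{tt}=8KL^2\lambda$. When we add $4K\lambda$ times \eqref{first} to \eqref{second}, both $E_0$ and $E_1$ cancel. Thus every admissible triple satisfies
\begin{equation}\label{Car-psi}
\lambda\|e^{\lambda\psi}Z\|^2\le\Big(\frac14+\frac K\lambda\Big)\|e^{\lambda\psi}F\|^2\le\|e^{\lambda\psi}F\|^2 .
\end{equation}

{\bf Step 2.} We replace $\psi$ by $\phi$. Fix $s\in[-r,r]$ and write $\E_s=\E(\,\cdot\,|\,\mathcal F_s)$. This operator is a contraction on $L^2(\Omega;\mathcal X)$ and commutes with differentiation and Lebesgue integration in $(t,x)$. Moreover,
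\[
\E_s\int_{-r}^tZ\,dW=\int_{-r}^{\min(t,s)}Z\,dW .
\]
Subtracting from \eqref{eq-w} its conditional expectation, we see that
\[
\big(w-\E_sw,\ F-\E_sF,\ \mathbf 1_{\{t>s\}}Z\big)
\]
also satisfies \eqref{eq-w}. These processes vanish for $t\le s$ and are $\mathcal F_t$-measurable for $t>s$, so they form an admissible triple. We apply \eqref{Car-psi} to it. Since $\E|F-\E_sF|^2\le\mathbf 1_{\{t>s\}}\E F^2$ for a.e.\ $(t,x)$, we obtain
\[
J(s):=\E\int_{Q\cap\{t>s\}}e^{2\lambda\psi}\big(F^2-\lambda Z^2\big)\,dx\,dt\ge0 .
\]
The function $m=e^{2\lambda(\phi-\psi)}$ depends only on $t$, and $m'\ge0$ by \eqref{slopes}. Writing $m(t)=m(-r)+\int_{-r}^tm'(s)\,ds$ and using Fubini's theorem, we find
\[
\E\int_Qe^{2\lambda\phi}\big(F^2-\lambda Z^2\big)\,dx\,dt=m(-r)J(-r)+\int_{-r}^rm'(s)J(s)\,ds\ge0 .
\]
This is \eqref{Car-Z}.

\smallskip
{\bf Step 3.} Take $\ell=\lambda\phi$ in Lemma \ref{lem}. Then $\theta w_t=v_t-3\lambda v$ and $\ip{v}{v_t}=0$, so
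\[
\|\theta w_t\|^2=E_0\ge9\lambda^2\|\theta w\|^2 .
\]
Also $\theta\nabla w=\nabla v-v\nabla\ell$, so \eqref{first} gives
\[
\|\theta\nabla w\|^2\le2E_1\le4L^2\|\theta w_t\|^2+\lambda^{-2}\|\theta F\|^2 .
\]
These two inequalities imply \eqref{Car-w}.
\end{proof}

\section{Proof of Theorem \ref{th-local}}\label{sec-local}

By the implicit function theorem, near the origin the set $\{\rho\le0\}$ has the form $\{t\le\gamma(x)\}$, with $\gamma\in C^2$ and $\gamma(0)=0$. Let $k=3\nabla\gamma(0)$, and take $K\ge1$ so large that $3\gamma(x)\le g(x)-|x|^2$ for small $x$. If $r$ is small enough, then $\overline Q\subset Q_0$ and
\begin{equation}\label{negative}
\phi\le3\big(t-\gamma(x)\big)-|x|^2<0\quad\text{on }\big(\overline Q\cap\{\rho\le0\}\big)\setminus\{0\}.
\end{equation}
Choose $\chi\in C_c^\infty(Q)$ equal to $1$ on an open neighborhood $V$ of the origin. By \eqref{negative}, there is $\delta>0$ such that $\phi\le-\delta$ on the compact set $S=(\overline Q\setminus V)\cap\{\rho\le0\}$.

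Put $w=\chi u$. By the product rule, $(w,F,Z)$ is admissible, where
\begin{align*}
F&=\chi(a_1u_t+\bm a_2\cdot\nabla u+a_3u)+2\chi_tu_t-2\nabla\chi\cdot\nabla u+(\chi_{tt}-\Delta\chi)u,\\
Z&=\chi(b_1u_t+b_2u).
\end{align*}
Let $R=\mathbf 1_S(|u|+|u_t|+|\nabla u|)$, and let $C$ denote constants independent of $\lambda$. Almost everywhere in $\Omega\times Q$,
\begin{equation}\label{pointwise}
|F|\le C\big(|w|+|w_t|+|\nabla w|+R\big),\qquad |w_t|\le C\big(|Z|+|w|+R\big).
\end{equation}
Indeed, in $V$ we have $w=u$ and $|b_1|\ge c_1$. In $S$ both left-hand sides are at most $CR$. In the rest of $Q$ we have $\rho>0$, so they vanish.

Let $\lambda\ge2K$, $\theta=e^{\lambda\phi}$ and $N=\lambda\|\theta w\|+\|\theta w_t\|+\|\theta\nabla w\|$. By \eqref{pointwise}, $\|\theta F\|\le C(N+\|\theta R\|)$. Using \eqref{Car-w}, \eqref{pointwise} and \eqref{Car-Z} in turn, we obtain
\begin{align*}
N&\le C\|\theta w_t\|+\lambda^{-1}\|\theta F\|
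\le C\big(\|\theta Z\|+\|\theta w\|+\|\theta R\|\big)+\lambda^{-1}\|\theta F\|\\
&\le C\big(\lambda^{-1/2}\|\theta F\|+\lambda^{-1}N+\|\theta R\|\big)
\le C\lambda^{-1/2}N+C\|\theta R\| .
\end{align*}
For large $\lambda$ it follows that $N\le C\|\theta R\|\le Ce^{-\lambda\delta}\|R\|$. The set $Q_1=V\cap\{\phi>-\delta\}$ is a neighborhood of the origin on which $w=u$ and $\theta\ge e^{-\lambda\delta}$. Hence
\[
\|u\|_{L^2(\Omega\times Q_1)}\le\lambda^{-1}e^{\lambda\delta}N\le C\lambda^{-1}\|R\| .
\]
The right-hand side tends to $0$ as $\lambda\to\infty$, so $u\equiv0$ in $Q_1$. \qed

\section{Proof of Theorem \ref{th-global} and Corollary \ref{cor}}\label{sec-global}

We return to the original coordinates.

\begin{proof}[Proof of Theorem \ref{th-global}]
We may assume that $U$ is a ball. Restrict $u$ to $[0,t_1]\times U$ and extend it by zero up to time $t_1+1$. For $t>t_1$, set $b_1=c_1$ and set the other coefficients equal to zero. Since $u(t_1)=u_t(t_1)=0$, the extension solves \eqref{eq} in $(0,t_1+1)\times U$. Let $\Sigma$ be the support of $\E u^2$ in this open set. We must show that $\Sigma$ is empty.

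Suppose that $(s,y)\in\Sigma$. Choose an open ball $B\Subset U$ with center $y$ and radius $\varepsilon$, and let $\kappa>t_1/\varepsilon^2$. On the compact set $\Sigma\cap([s,t_1]\times\overline B)$, the function $t-\kappa|x-y|^2$ attains a maximum $\sigma\ge s>0$ at some point $(t_0,x_0)$. The choice of $\kappa$ forces $x_0\in B$. Put
\[
\rho=t-\kappa|x-y|^2-\sigma,\qquad Q_0=(0,t_1+1)\times B .
\]
A point of $\Sigma\cap Q_0$ with $\rho>0$ would have $s<t\le t_1$, contrary to the definition of $\sigma$. So $u\equiv0$ in $Q_0\cap\{\rho>0\}$. Since $\rho_t=1$, Theorem \ref{th-local} gives $(t_0,x_0)\notin\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $U$ be any ball. For all large $t_1$, the set $\{t_1\}\times\overline U$ lies in the interior of the cone, so $u(t_1)=u_t(t_1)=0$ in $U$. By Theorem \ref{th-global}, $u\equiv0$ in $[0,t_1]\times U$. These sets cover $[0,\infty)\times\R^n$.
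\end{proof}

\end{document}
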